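\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{An Upper Bound on the Additive Complexity of 0-1 Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every polynomial of degree $n$ with coefficients $0$ and $1$ can be computed
over the rationals with $O(n^{0.634})$ additions and subtractions, if
multiplications and divisions are free. The classical bound is $O(n/\log n)$.
In every positive characteristic we determine the worst case up to a constant
factor: it is $\Theta(\sqrt{n/\log n})$.

Additional Key Words and Phrases: Polynomial evaluation, additive complexity,
straight-line programs, counting arguments, cyclotomic polynomials.
\end{abstract}

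\section{Introduction}
How many additions are needed to compute a polynomial whose coefficients are
$0$ and $1$? The published upper and lower bounds have been almost
quadratically apart since the 1970s \cite{Sa74,RW79,Sc79,SW80}. We close the
gap in positive characteristic, and we lower the upper bound by a power of the
degree in characteristic zero.

A straight-line program over a field $F$ starts from an indeterminate $x$ and
the constants of $F$, and applies the operations $+,-,\times,\div$ in $F(x)$.
We refer to both $+$ and $-$ as additions. The {\em additive complexity} of
$f\in F(x)$ is the least number of additions in a program that computes $f$.
Let $A_F(n)$ be the largest additive complexity of a 0-1 polynomial of degree
at most $n$.

Horner's rule uses $n$ additions, and Belaga \cite{Be58} showed that this is
optimal for algebraically independent coefficients. For 0-1 polynomials,
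Savage \cite{Sa74} reduced the total number of operations to
$O(n/\log n)$ by tabulating short blocks of coefficients.\footnote{Logarithms
are to base $2$, except for $\ln$ and $\log_p$.}
Paterson and Stockmeyer \cite{PS73} showed that $O(\sqrt n)$ nonscalar
multiplications suffice for every polynomial, but their method saves no
additions. Borodin and Cook \cite{BC76} studied the additive complexity of
specific polynomials, and Lipton \cite{Li78} showed that some 0-1 polynomials
remain hard when complex constants are allowed. Van de Wiele \cite{Wi78}
proved that Savage's bound has the right order for the total number of
operations. For additions alone, Schnorr and van de Wiele \cite{Sc79,SW80}
obtained $A_{\mathbb C}(n)=\Omega(\sqrt n/\log n)$, and Rivest and van de
Wiele \cite{RW79} obtained $\Omega(\sqrt{n/\log n})$ for division-free
programs with integer constants. We know of no published upper bound of
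smaller order than Savage's.

\bigskip
{\noindent\bf Results:}
In characteristic zero we prove
\[ A_F(n)=O\bigl(n^{(3-\sqrt3)/2+\epsilon}\bigr) \]
for every $\epsilon>0$, where $(3-\sqrt3)/2=0.63397\ldots$
(Theorem~\ref{theo.main}). The main step is the degree reduction in
Theorem~\ref{theo.reduction}. We construct a large family of rational
functions that need few additions, and show by counting that
$fS_1-S_2=fS_3-S_4$ has a nontrivial solution in this family. One division
then gives $f$. This use of the pigeonhole principle is the one familiar from
the lemmas of Thue and Siegel.

In characteristic $p>0$ we prove $A_F(n)=\Theta(\sqrt{n/\log n})$, with
constants depending on $p$ (Theorem~\ref{theo.charp}). In characteristic zero
we do not determine the exponent, since the lower bound remains
$n^{1/2-o(1)}$.

\section{The Upper Bound}
In this section all programs are over $\Q$. Let $\|g\|$ be the sum of the
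absolute values of the coefficients of a polynomial $g$. This norm is
submultiplicative. Let $C(L,H)$ be the largest additive complexity of a
polynomial $g\in\Z[x]$ with $\deg g\le L$ and $\|g\|\le2^H$. Horner's rule
gives $C(L,H)\le L$.

For a prime $q$ put $\Phi_q=1+x+\cdots+x^{q-1}$ and
$\zeta_q=e^{2\pi\ii/q}$. The series $1/\Phi_q=(1-x)(1+x^q+x^{2q}+\cdots)$ has
coefficients in $\{0,1,-1\}$. Hence, for $g\in\Z[x]$,
\begin{equation}\label{eq.taylor}
\text{the Taylor coefficients of $g/\Phi_q$ are integers in $[-\|g\|,\|g\|]$.}
\end{equation}
Besides textbook facts, we use two classical results.
\begin{itemize}
\item (Erd\H{o}s and Tur\'an \cite{ET41}.) For every odd prime $s$ there is a
set of $s$ integers in $[0,2s^2)$ whose $s(s-1)$ nonzero differences are
distinct.
\item (Chowla \cite{Ch70}; see also Okada \cite{Ok81}.) For every odd prime
$q$ the numbers $\cot(\pi j/q)$, $1\le j<q/2$, are linearly independent
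over $\Q$.
\end{itemize}

The idea of the construction is as follows. Once the binomials $1-x^a$ are
available, their products are free. Replacing the factor $1-x^j$ of a product
by $1-x^{j+q}$ changes nothing modulo $\Phi_q$, and modulo $\Phi_q^2$ the
effects of such replacements add up. One product can therefore do the work of
many additions. The error is a polynomial, and the errors for all the primes
$q$ can be collected into a single polynomial of low degree, which we compute
recursively.

\begin{theorem}\label{theo.reduction}
There is a constant $c$ such that for all $L\ge c$, $H\ge1$ and
$100\le R\le\sqrt L$,
\[
C(L,H)\le c\,\frac{L}{R}\,(H+\log L)\log^2L
+4\,C\bigl(cR\sqrt L\log L,\ c(H+\sqrt R\log^2L)\bigr).
\]
\end{theorem}

\begin{proof}
All implied constants are absolute, and $L$ is sufficiently large.
By Bertrand's postulate there is a prime $s$ with $\sqrt R/2<s\le\sqrt R$.
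Put
\[ r=s(s-1),\qquad Q=\lceil\sqrt L\log L\rceil,\qquad t=\lfloor Q/r\rfloor .\]
Then $r\ge42$ and $R/5\le r\le R$. Throughout the proof $q$ ranges over the
primes in $(Q,1.1Q]$, and $k\le Q$ is their number. By the prime number
theorem $kQ/L\to\infty$. Also $r\le s^2\le Q/\log L$. Therefore
\begin{equation}\label{eq.par}
8s^2\le Q,\qquad t(r-1)\ge0.9\,Q,\qquad L+4Q+1\le0.1\,kQ .
\end{equation}

Let $E$ be an Erd\H{o}s--Tur\'an set of size $s$, let $\Delta$ be the set of
its $r$ nonzero differences, and let $J=\{2s^2+d:d\in\Delta\}$. Every $j\in J$
satisfies $0<j<Q/2$. For $m\in\{0,1\}^J$ define
\[
P=\prod_{j\in J}(1-x^j),\qquad
P_{q,m}=\prod_{j\in J}(1-x^{j+m_jq}),\qquad
B=\prod_{d\in\Delta}(1-x^{|d|}).
\]
Every binomial here has degree at most $2Q$, and $BP$ and $BP_{q,m}$ have
degree at most $3rQ$. For $j\in J$ let $j^*\in\{1,\ldots,q-1\}$ be the inverse
of $j$ modulo $q$, and put
\[ v_{q,j}=\sum_{a=1}^{j^*}x^{(aj\bmod q)} .\]
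Both the degree and the norm of $v_{q,j}$ are less than $q$. Summing the
geometric series modulo $x^q-1$ gives
\begin{equation}\label{eq.v}
(1-x^j)\,v_{q,j}\equiv x^j(1-x)\pmod{\Phi_q}.
\end{equation}

\begin{claim}\label{cl.linear}
In $\Z[x]$ we have
$P_{q,m}\equiv P+\Phi_qP\sum_{j\in J}m_jv_{q,j}\pmod{\Phi_q^2}$.
\end{claim}
\begin{proof}
The $j$th factor of $P_{q,m}$ equals $(1-x^j)+m_jx^j(1-x)\Phi_q$. Expanding
the product gives
\[
P_{q,m}\equiv P+\Phi_q\sum_{j\in J}m_j\,x^j(1-x)\,\frac{P}{1-x^j}
\pmod{\Phi_q^2}.
\]
Now apply (\ref{eq.v}).
\end{proof}

The factor $B$ serves to keep the coefficients small. Bounding a product of
binomials through a cosine sum is a method of Atkinson \cite{At61}, and
difference sets are the standard example of cosine sums with a small negative
part.

\begin{claim}\label{cl.norm}
There is an $h=O(\sqrt R\log^2L)$ such that $\|BP\|\le2^h$ and, for each $q$,
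at least half of the vectors $m\in\{0,1\}^J$ satisfy $\|BP_{q,m}\|\le2^h$.
\end{claim}
\begin{proof}
Fix $q$. Write $BP_{q,m}=\prod_a(1-x^a)$, where $a$ runs over a multiset of
$2r$ positive integers, and put $c_m(\theta)=\sum_a\cos a\theta$. The function
\[
\sigma(\theta)=\sum_{d\in\Delta}e^{\ii d\theta}
=\Bigl|\sum_{b\in E}e^{\ii b\theta}\Bigr|^2-s
\]
is real and at least $-s$. Hence
$\sum_{d\in\Delta}\cos((N+d)\theta)=\sigma(\theta)\cos N\theta$ for every
integer $N$. For $m=0$ this gives
$c_0(\theta)=\sigma(\theta)(1+\cos(2s^2\theta))\ge-2s$. For uniformly random
$m$ it gives
\[
\mathbb E\,c_m(\theta)=\sigma(\theta)
\Bigl(1+\tfrac12\cos(2s^2\theta)+\tfrac12\cos((2s^2+q)\theta)\Bigr)\ge-2s ,
\]
because the second factor lies in $[0,2]$.

The random part of $c_m(\theta)$ is a sum of $r$ independent terms in
$[-1,1]$. By Hoeffding's inequality, $c_m(\theta)$ falls more than
$\sqrt{2r\ln(20rQ)}$ below its mean with probability at most $1/(20rQ)$. So
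for at least half of the vectors $m$ this happens at none of $10rQ$ equally
spaced angles. Since $|c_m'|\le3rQ$, these vectors satisfy
\[ c_m(\theta)\ge-\kappa\ \text{ for all }\theta,\qquad
\text{where }\kappa=2s+1+\sqrt{2r\ln(20rQ)} .\]
The same holds for $m=0$, and $P_{q,0}=P$.

Take any $m$ with $c_m\ge-\kappa$. The harmonic function
$\kappa+\operatorname{Re}\sum_az^a$ is nonnegative on the unit disc and equals
$\kappa$ at $0$. By Harnack's inequality it is at least
$\kappa(1-|z|)/(1+|z|)\ge\kappa(1-2|z|)$. Thus
$-\operatorname{Re}\sum_az^a\le2\kappa|z|$ for $|z|<1$, and
\[
\ln\Bigl|\prod_a(1-z^a)\Bigr|
=-\sum_{\nu\ge1}\frac1\nu\operatorname{Re}\sum_az^{\nu a}
\le2\kappa\ln\frac1{1-|z|}.
\]
Put $N=3rQ$. Cauchy's estimate on the circle $|z|=N/(N+1)$ bounds each of the
at most $N+1$ coefficients of $BP_{q,m}$ by $e(N+1)^{2\kappa}$. The claim
follows, because $\kappa=O(\sqrt{R\log L})$.
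\end{proof}

Call $m$ {\em good for $q$} if $\|BP_{q,m}\|\le2^h$. We next choose
multipliers that serve all the primes at once.

\begin{claim}\label{cl.indep}
There are $w_1,\ldots,w_t\in\Z[x]$, of degree less than $2Q$ and norm at most
$2Q^3$, such that for each $q$ the $tr$ numbers
$w_i(\zeta_q)v_{q,j}(\zeta_q)$, $1\le i\le t$, $j\in J$, are linearly
independent over $\Q$.
\end{claim}
\begin{proof}
Fix $q$ and let $K=\Q(\zeta_q)$, a field of degree $q-1\ge tr$.
By (\ref{eq.v}),
\[
\frac{v_{q,j}(\zeta_q)}{1-\zeta_q}=\frac{\zeta_q^j}{1-\zeta_q^j}
=-\frac12+\frac{\ii}{2}\cot\frac{\pi j}{q}.
\]
Taking imaginary parts and applying Chowla's theorem, we see that the numbers
$v_{q,j}(\zeta_q)$ span a $\Q$-subspace $V\subseteq K$ of dimension $r$.

Let $U\subseteq K$ be a subspace with $\dim U+r\le q-1$. We show that the map
$V\to K/U$, $v\mapsto\gamma v$, is injective for some $\gamma\in K$, using the
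maximal rank argument of Flanders \cite{Fl62}. Choose $\gamma$ so that the
rank $\rho$ of this map is maximal, and choose $e_1,\ldots,e_\rho\in V$ with
independent images. Suppose that the kernel contains some $e_0\ne0$. Then
$U+\gamma V\ne K$. Since $K$ is a field, there is a $\gamma'$ with
$\gamma'e_0\notin U+\gamma V$. The vectors
\[ \gamma'e_0,\quad(\gamma+\mu\gamma')e_1,\ \ldots,\ (\gamma+\mu\gamma')e_\rho \]
are independent modulo $U$ for $\mu=0$, and hence for some rational
$\mu\ne0$. As $(\gamma+\mu\gamma')e_0\equiv\mu\gamma'e_0\pmod U$, the
multiplier $\gamma+\mu\gamma'$ has rank greater than $\rho$, a contradiction.

Applying this $t$ times yields $\gamma_1,\ldots,\gamma_t$ such that
$\gamma_1V+\cdots+\gamma_tV$ has dimension $tr$. Each $\gamma_i$ is the value
at $\zeta_q$ of a rational polynomial of degree less than $2Q$.

Now regard the $2Qt$ coefficients of $w_1,\ldots,w_t$ as variables, and write
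the numbers $w_i(\zeta_q)v_{q,j}(\zeta_q)$ in a basis of $K$. We have shown
that some $tr\times tr$ minor of the resulting matrix is a nonzero polynomial.
The product of these minors, one for each $q$, has degree at most
$ktr\le Q^2$. It is therefore nonzero at some point with all coordinates in
$\{0,\ldots,Q^2\}$.
\end{proof}

We can now define the family of rational functions. Put
\[ D=\lceil2H+12\log Q\rceil+11 .\]
Call an integer array $z=(z_{q,i,j})$ {\em admissible} if for all $q$ and $i$
\[
(z_{q,i,j})_{j\in J}=\sum_{b=0}^{D-1}2^b\,m(q,i,b),
\]
where every vector $m(q,i,b)\in\{0,1\}^J$ is good for $q$. Binary expansions
are unique, so by Claim~\ref{cl.norm} and (\ref{eq.par}) there are at least
$2^{(r-1)ktD}\ge2^{0.9kQD}$ admissible arrays. Let
\[ S_z=\sum_{q}\sum_{i=1}^t\sum_{j\in J}z_{q,i,j}\,\frac{w_iv_{q,j}}{\Phi_q}. \]
The function $S_z$ determines $z$. Indeed, the value of $\Phi_qS_z$ at
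$\zeta_q$ is $\sum_{i,j}z_{q,i,j}w_i(\zeta_q)v_{q,j}(\zeta_q)$, and
Claim~\ref{cl.indep} applies.

\begin{claim}\label{cl.cheap}
For admissible $z$, the additive complexity of $S_z$ is at most
\[ O(Q^2D/r)+C\bigl(4rQ,\ D+h+O(\log L)\bigr). \]
\end{claim}
\begin{proof}
By Claim~\ref{cl.linear},
\[
G_{q,m}=\frac{BP_{q,m}-BP-\Phi_q\,BP\sum_jm_jv_{q,j}}{\Phi_q^2}
\]
lies in $\Z[x]$. Its numerator has degree at most $3rQ+4Q$ and, if $m$ is good
for $q$, norm at most $2^h(2+4rQ^2)$. Two applications of (\ref{eq.taylor})
then give $\|G_{q,m}\|\le2^hL^{O(1)}$. Hence the integer polynomial
\[ G=\sum_{q,i,b}2^b\,w_i\,G_{q,m(q,i,b)} \]
has degree at most $3rQ+6Q\le4rQ$ and norm at most $2^{D+h}L^{O(1)}$. By
construction,
\begin{equation}\label{eq.S}
S_z=\frac1{BP}\Biggl(\sum_{q,i,b}
\frac{2^b\,w_i\,B\,\bigl(P_{q,m(q,i,b)}-P\bigr)}{\Phi_q^2}\ -\ G\Biggr).
\end{equation}
Compute the binomials $1-x^a$ for $1\le a\le2Q$ with $2Q$ additions, and the
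$w_i$ with at most $2Qt$ additions. Then $B$, $P$, all $P_{q,m}$ and all
$\Phi_q=(1-x^q)/(1-x)$ are free. Given $G$, formula (\ref{eq.S}) takes at most
$2ktD$ further additions. Since $k\le Q$ and $1\le t\le Q/r$, the claim
follows.
\end{proof}

Let $f\in\Z[x]$ satisfy $\deg f\le L$ and $\|f\|\le2^H$. To each pair $(z,z')$
of admissible arrays assign the function $fS_z-S_{z'}$. There are at least
$2^{1.8kQD}$ pairs. We show that there are fewer functions.

Put $M=\lfloor1.2kQ\rfloor$. The product $(fS_z-S_{z'})\prod_q\Phi_q$ is a
polynomial of degree less than $L+4Q+1.1kQ$, which is at most $M$ by
(\ref{eq.par}). So $fS_z-S_{z'}$ can be reconstructed from its first $M$
Taylor coefficients.

The function $S_z$ is a sum of $ktr\le Q^2$ terms, and
$\|w_iv_{q,j}\|\le4Q^4$. By (\ref{eq.taylor}), its Taylor coefficients are
integers of absolute value at most $2^{D+2}Q^6$. Those of $fS_z-S_{z'}$ are
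therefore at most $2^{H+D+3}Q^6$ in absolute value. By the choice of $D$, each
of them has at most
\[ 2^{H+D+5}Q^6<2^{1.5D} \]
possible values. Thus there are fewer than $2^{1.5DM}\le2^{1.8kQD}$ functions.

It follows that there are distinct pairs $(z,z')$ and $(y,y')$ with
\[ f\,(S_z-S_y)=S_{z'}-S_{y'} .\]
If $z=y$, then $S_{z'}=S_{y'}$ and so $z'=y'$, which is excluded. Hence
$z\ne y$, so $S_z\ne S_y$, and
\[ f=\frac{S_{z'}-S_{y'}}{S_z-S_y}. \]
Apply Claim~\ref{cl.cheap} to each of the four functions. Since
$Q=O(\sqrt L\log L)$, $D=O(H+\log L)$ and $R/5\le r\le R$, this proves the
theorem.
\end{proof}

\begin{theorem}\label{theo.main}
Let $F$ have characteristic zero. For every $\epsilon>0$,
\[ A_F(n)=O\bigl(n^{(3-\sqrt3)/2+\epsilon}\bigr). \]
In particular, $A_F(n)=O(n^{0.634})$.
\end{theorem}

\begin{proof}
It suffices to take $F=\Q$ and $\epsilon<0.01$. Put $\tau=(3-\sqrt3)/6$ and
$\beta=3\tau+\epsilon/2$. Call a pair $(l,\eta)$ with $l>0$ and $\eta\ge0$
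{\em feasible} if for every constant $a\ge0$,
\[ C(n^l\log^an,\ n^\eta\log^an)\le n^\beta(\log n)^{O(1)} .\]
A 0-1 polynomial of degree at most $n$ has norm at most $n+1$, so it is enough
to show that $(1,0)$ is feasible.

Decreasing $\eta$ preserves feasibility, and every pair with $l\le\beta$ is
feasible by Horner's rule. Theorem~\ref{theo.reduction} with $R=n^\rho$ gives
the following rule.
\begin{quote}
If $0<\rho\le l/2$ and $l+\eta-\rho\le\beta$, and if the pair
$(l/2+\rho,\ \max\{\eta,\rho/2\})$ is feasible, then $(l,\eta)$ is feasible.
\end{quote}
We apply this rule a number of times that depends only on $\epsilon$.

First let $l^*$ satisfy $4\tau<l^*<4\beta/3$, and put
$g=\beta-3l^*/4$, so that $0<g<\epsilon$. For $\beta<l\le l^*$ and
$\eta=l^*/4$ take $\rho=l/2-g>0$. Then
\[ l+\eta-\rho=l/2+l^*/4+g\le\beta\qquad\text{and}\qquad\rho/2\le\eta .\]
So $(l,l^*/4)$ is feasible whenever $(l-g,l^*/4)$ is. Finitely many such steps
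bring $l$ down to at most $\beta$. Hence $(l^*,l^*/4)$ is feasible.

Next put $\lambda=1-\sqrt3/2$, and for $i\ge0$ define
\[
l_i=\tau\bigl(4+(\sqrt3-1)\lambda^i\bigr),\qquad
\eta_i=\tau(1-\lambda^i),\qquad
\rho_i=2\tau(1-\lambda^{i+1}).
\]
Then $(l_0,\eta_0)=(1,0)$ and $0<\rho_i<2\tau<l_i/2$. The identities
$2\lambda=2-\sqrt3$ and $2(\sqrt3+1)\lambda=\sqrt3-1$ give
\[
l_i+\eta_i-\rho_i=3\tau,\qquad l_i/2+\rho_i=l_{i+1},\qquad
\max\{\eta_i,\rho_i/2\}=\eta_{i+1}.
\]
By the rule, $(l_i,\eta_i)$ is feasible whenever $(l_{i+1},\eta_{i+1})$ is.
For large $i$ we have $4\tau<l_i<4\beta/3$ and $\eta_i<\tau<l_i/4$, so
$(l_i,\eta_i)$ is feasible by the previous paragraph. Therefore $(1,0)$ is
feasible.
\end{proof}

We record some special cases and variants.
\begin{enumerate}
\item One application of Theorem~\ref{theo.reduction} with $R=n^{1/4}$,
followed by Horner's rule, already gives $n^{3/4}(\log n)^{O(1)}$ additions.
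\item The proof of Theorem~\ref{theo.main} covers all integer polynomials
whose coefficients have $(\log n)^{O(1)}$ bits.
\item The same bound holds for coefficients from any fixed finite set of
complex numbers. Such a polynomial is a linear combination of boundedly many
0-1 polynomials.
\item Integer constants and a single division, performed last, are enough.
Keep numerators and denominators separately, and note that
$a/b\pm a'/b'=(ab'\pm a'b)/(bb')$ costs one addition.
\end{enumerate}

\section{A Tight Bound in Positive Characteristic}
In this section the implied constants may depend on the characteristic. We
first prove the lower bound in the form we need, with divisions and arbitrary
constants. The method is not new. It combines the normal form of Borodin and
Cook \cite{BC76} and the power series parametrization of Schnorr and van de
Wiele \cite{Sc79,SW80} with the following theorem of R\'onyai, Babai and
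Ganapathy \cite{RBG01}. Given $m$ polynomials of degree at most $d$ in $N$
variables over a field, the set of those that vanish at a point takes at most
$\binom{md+N}{N}\le(md+1)^N$ values as the point varies.

\begin{theorem}\label{theo.lower}
For every field $F$ we have $A_F(n)=\Omega(\sqrt{n/\log n})$.
\end{theorem}

\begin{proof}
Enlarging $F$ cannot increase $A_F(n)$, so assume that $F$ is algebraically
closed. Put $t=A_F(n)$, so that $1\le t\le n$. Let $f\ne0$ be a 0-1 polynomial
of degree at most $n$. Let $u_0=x$, and let $u_1,\ldots,u_t$ be the nonzero
results of the additions in an optimal program for $f$, padded with ones. Each
$u_k$ with $k\ge1$ is a linear combination of two products of integer powers
of earlier $u_j$, and $f$ is a constant times a product of integer powers of
the $u_j$.

Choose $\xi\in F$ that is neither a zero nor a pole of any $u_k$, and put
$U_k=u_k(\xi(1+y))/u_k(\xi)\in1+yF[[y]]$. Then $U_0=1+y$, and
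\[
U_k=\lambda_k\prod_{j<k}U_j^{\alpha_{kj}}
+(1-\lambda_k)\prod_{j<k}U_j^{\beta_{kj}},\qquad
\frac{f(\xi(1+y))}{f(\xi)}=\prod_{j\le t}U_j^{\gamma_j},
\]
with $t$ constants $\lambda_k\in F$ and $(t+1)^2$ integer exponents. Let $c_i$
be the coefficient of $y^i$ in the last product. Then
$f(\xi x)=f(\xi)\sum_{i\le n}c_i(x-1)^i$. Thus $f$ is determined by which of
$n+1$ fixed linear combinations of $c_0,\ldots,c_n$ vanish.

In characteristic zero regard the constants and the exponents as variables,
using $U^\alpha=\sum_\nu\binom\alpha\nu(U-1)^\nu$. Only the terms with
$\nu\le i$ contribute to the coefficient of $y^i$. By induction on $k$, this
coefficient of $U_k$ is a polynomial of degree at most $2ki$, and $c_i$ has
degree at most $(2t+1)i$. The cited theorem leaves $n^{O(t^2)}$ possibilities
for $f$.

In characteristic $p$ let $p^a\le pn$ be the least power of $p$ above $n$.
Since $U_j^{p^a}\equiv1\pmod{y^{n+1}}$, the exponents matter only modulo
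$p^a$. This gives $n^{O(t^2)}$ choices. For each choice the $c_i$ are
polynomials in the $\lambda_k$ with the same degree bound, which leaves
$n^{O(t)}$ possibilities for $f$.

In both cases $2^{n+1}-1\le n^{O(t^2)}$, and the theorem follows.
\end{proof}

\begin{theorem}\label{theo.charp}
Let $F$ have characteristic $p>0$. Then $A_F(n)=\Theta(\sqrt{n/\log n})$. The
upper bound holds for every polynomial of degree at most $n$ in $\F_p[x]$ and
needs no division.
\end{theorem}

\begin{proof}
Only the upper bound remains. Let $n$ be large, and put
\[
T=\lceil\sqrt{n/\log n}\rceil,\qquad M=\lceil n^{1/4}\rceil,\qquad
N=n^{0.8},\qquad b=\lfloor T\log_pM\rfloor .
\]
Thus $b=\Theta(\sqrt{n\log n})$. As in Savage's method, first tabulate all
polynomials in $\F_p[x]$ of degree less than $\lfloor\frac14\log_pn\rfloor$.
This takes at most $n^{1/4}$ additions. Afterwards any polynomial of degree
$d$ costs $O(1+d/\log n)$ additions.

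There are at least $p^d/(2d)$ monic irreducible polynomials of degree $d$ over
$\F_p$. Choose $T$ of them with degree $\lceil\log_pn\rceil$, and compute them
with $O(T)$ additions. Let $\mathcal P$ be the set of their products with
exponents in $\{0,\ldots,M-1\}$. The members of $\mathcal P$ are now free, and
they have degree at most $N$. By unique factorization their number is
$X=M^T\ge p^b$.

\begin{claim}\label{cl.cover}
There are $g,w\in\F_p[x]$ with $\deg w<\deg g=b$ such that every polynomial in
$\F_p[x]$ is congruent modulo $g$ to $P_1+wP_2+P_3+wP_4$ for some
$P_1,\ldots,P_4\in\mathcal P$.
\end{claim}
\begin{proof}
Choose $g$ uniformly among the monic irreducible polynomials of degree $b$.
The difference of two distinct members of $\mathcal P$ has at most $N/b$ such
factors. So the expected number of ordered pairs of members of $\mathcal P$
that are congruent modulo $g$ is at most
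\[ X+2NX^2/p^b\le3NX^2/p^b .\]
Fix a $g$ that meets this bound, and let $Y$ be the image of $\mathcal P$ in
the field $K=\F_p[x]/(g)$. By the Cauchy--Schwarz inequality,
$|Y|\ge p^b/(3N)>\sqrt{|K|}$.

We finish with an averaging argument from sum-product theory \cite{BKT04}.
For uniformly random $w\in K$, the expected number of solutions of
$y_1+wy_2=y_3+wy_4$ in $Y^4$ is at most $|Y|^2+|Y|^4/|K|<2|Y|^4/|K|$. By
Cauchy--Schwarz again, some $w$ satisfies $|Y+wY|>|K|/2$. Every element of $K$
is then a sum of two elements of $Y+wY$.
\end{proof}

Compute $g$ and $w$ with $O(b/\log n)=O(T)$ additions. By
Claim~\ref{cl.cover}, every $f\in\F_p[x]$ can be written as
\[ f=P_1+wP_2+P_3+wP_4+gf_1,\qquad \deg f_1\le\max\{\deg f-b,\ N\}. \]
Repeat this with $f_1$ in place of $f$, and so on. If $\deg f\le n$, then
after $\lceil n/b\rceil=O(T)$ steps of four additions each, the remaining
polynomial has degree at most $N$.

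We have reduced the degree from $n$ to $n^{0.8}$ with $O(\sqrt{n/\log n})$
additions. Four such reductions bring the degree below $n^{0.41}$, and Horner's
rule finishes the computation.
\end{proof}

\section{Conclusion}
Some 0-1 polynomials need $\Omega(n/\log n)$ arithmetic operations in total,
but the number of additions can always be made smaller by a power of $n$. In
positive characteristic it can be brought down to the counting bound.
Consequently, reduction modulo a fixed prime cannot improve the order of the
lower bound in \cite{RW79}. Three questions remain in characteristic zero:
\begin{enumerate}
\item What is the true exponent of $A_{\Q}(n)$? We have shown that it lies
between $1/2$ and $(3-\sqrt3)/2$, and we do not claim that either end is
sharp.
\item Can the bound of Theorem~\ref{theo.main} be attained without the final
division?
\item Can programs that attain this bound be found in time polynomial in $n$?
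Our pigeonhole argument shows only that they exist.
\end{enumerate}

\end{document}
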